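\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\H{{\mathbb H}}
\def\n{{\mathbf n}}
\def\Im{\operatorname{Im}}
\def\pv{\operatorname{p.v.}}

\begin{document}

\title{Alternating vortex rows on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Point vortices of mixed signs on a horizontal circle of a cylinder are studied. For zero total vorticity their relative equilibria are completely classified: each cyclic ordering and each vertical drift admits at most one, and it exists exactly when an explicit list of quadratic inequalities holds. For nonzero total vorticity uniqueness is shown to fail. This answers a question of Montaldi, Souli\`ere and Tokieda. The converse of their non-existence theorem is also proved.
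\end{abstract}

\maketitle

\section{Introduction}

A periodic array of point vortices in the plane, such as a vortex street, may be regarded as a finite system on a cylinder. Let its vorticities be $\Gamma_1,\dots,\Gamma_N\neq0$, with sum $S$. A {\it relative equilibrium\/} is a configuration that moves by a rigid translation, whose velocity is the {\it drift}. We call a configuration a {\it row\/} if it lies on one horizontal circle.

Montaldi, Souli\`ere and Tokieda \cite[Theorem 2]{MST} proved that a nonzero drift requires $S=0$, and that vortices of one sign have exactly one equilibrium for each cyclic ordering, which is a row. Their proof rests on convexity of the energy. Convexity is lost for rows of alternating signs, and they left uniqueness open in that case. Balabanova and Montaldi \cite{BM} met the problem again on the M\"obius band, which leads to rows with $S=0$, and reported numerical evidence for uniqueness in a small case.

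Other work on mixed signs is mostly algebraic. Three vortices with $S=0$ are analysed in \cite{AS}, and further periodic arrays in \cite{Stremler}. For generic vorticities the stationary configurations are finite in number, while special vorticities admit continua \cite{ON06,ON07,HV}. In the plane, O'Neil \cite{ON87} gave upper and lower bounds for the number of rotating collinear configurations. We know of no earlier result that determines, for arbitrary $N$ and vorticities of mixed signs, which orderings occur and how often.

In this paper we describe the energy of a row near collisions (section 2), and classify all rows in relative equilibrium with $S=0$, with no genericity assumption (Theorem 1, section 3). This includes every row with nonzero drift. We then show that for $S\neq0$ alternating rows need not be unique, even when the energy tends to $-\infty$ at every collision (Theorem 2), and that $S=0$ is sufficient as well as necessary for the existence of a drifting relative equilibrium (Theorem 3). We do not classify the mixed-sign rows with $S\ne0$, nor the configurations that are not rows.

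Convexity is replaced by the fact that, for $S=0$, the Hessian is definite {\it at every critical point\/} (Theorem 4, section 4). To prove it we deform a hypothetical worst counterexample by a Hele-Shaw flow and obtain a worse one. The tools are classical: Hadamard's variation \cite{Nehari}, Clark's decomposition over level sets \cite{Clark}, and concentration-compactness \cite{Lions}. Encoding an equilibrium as the absence of residues in a square is also a familiar device; compare \cite{ON07,HV}.

\section{Hamiltonian formalism of a row}

We scale the cylinder to be $\C/\pi\Z$. The Hamiltonian and the equations of motion are \cite{MST}
$$
H=-\frac1{2\pi}\sum_{k<l}\Gamma_k\Gamma_l\log|\sin(z_k-z_l)|,\qquad
\frac{dz_k}{dt}=\frac{i}{2\pi}\sum_{l\neq k}\Gamma_l\cot(\overline{z}_k-\overline{z}_l).
$$
The vortices of a row $x_1,\dots,x_N\in\R/\pi\Z$ have vertical velocities. The row is a relative equilibrium with drift $-iv/2\pi$, $v\in\R$, if and only if
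\begin{equation}\label{eq}
v+\sum_{l\ne k}\Gamma_l\cot(x_k-x_l)=0,\qquad(k=1,\dots,N).
\end{equation}
Multiplying by $\Gamma_k$ and summing gives $vS=0$, which we assume from now on.

Fix a cyclic ordering and label the vortices so that $x_1<\dots<x_N<x_1+\pi$. Modulo translation these rows form an open simplex $\Delta$, whose coordinates are the gaps $t_1,\dots,t_N>0$ between neighbours, $\sum t_k=\pi$. The solutions of (\ref{eq}) are the critical points on $\Delta$ of
$$
W=\sum_{k<l}\Gamma_k\Gamma_l\log|\sin(x_k-x_l)|+v\sum_k\Gamma_kx_k ,
$$
which is $-2\pi H$ when $v=0$. The Hessian of $W$ is
\begin{equation}\label{hess}
Q(u)=-\sum_{k<l}\Gamma_k\Gamma_l\,\frac{(u_k-u_l)^2}{\sin^2(x_k-x_l)} .
\end{equation}

An {\it arc\/} is a set $I$ of two or more cyclically consecutive vortices, the whole set included. Put
$$
L_I=\sum_{k<l,\ k,l\in I}\Gamma_k\Gamma_l
=\frac12\Bigl(\sum_{k\in I}\Gamma_k\Bigr)^2-\frac12\sum_{k\in I}\Gamma_k^2 .
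$$
The condition that will govern existence is
\begin{equation}\label{A}
L_I<0\quad\text{for every arc } I. \tag{A}
\end{equation}
For arcs of two vortices it says that the signs alternate. We give $\Delta$ the complete metric $\sum(dt_k/t_k)^2$.

\begin{Lemma}\label{boundary}
{\rm(a)} If {\rm(\ref{A})} holds, then $W\to+\infty$ at the boundary of $\Delta$.
{\rm(b)} If some $L_I>0$, then $W$ is unbounded below.
{\rm(c)} If no $L_I$ vanishes, then $|\nabla W|$ is bounded away from $0$ outside a compact subset of $\Delta$.
\end{Lemma}

\begin{proof}
For $0<s\leqslant\pi/N$, join neighbours whose gap is less than $s$, and call the resulting arcs $s$-clusters. Up to bounded factors, $|\sin(x_k-x_l)|$ is the infimum of those $s$ for which $k,l$ share an $s$-cluster (or $\pi/N$ if there is none). Hence
$$
W=-\int_0^{\pi/N}\Bigl(\sum_{s\text{-clusters } I}L_I\Bigr)\frac{ds}{s}+O(1).
$$
This gives (a). It gives (b) on shrinking the arc $I$ alone.

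For (c), take a sequence along which the least gap $\tau$ tends to $0$. After passing to a subsequence, there is an arc $I$ whose internal gaps are $O(\tau)$ and whose bordering gaps are $\gg\tau$. Dilating $I$ about its first vortex defines a tangent vector of bounded length, along which the derivative of $W$ is $L_I+o(1)$.
\end{proof}

\section{Relative equilibria}

With zero total vorticity, condition (\ref{A}) tells the whole story, whatever the drift.

\begin{Theorem}\label{main}
Suppose $\sum_k\Gamma_k=0$. Fix a cyclic ordering and a vertical velocity, possibly zero. A row with this ordering that is a relative equilibrium with this drift exists if and only if
$$
\Bigl(\sum_{k\in I}\Gamma_k\Bigr)^2<\sum_{k\in I}\Gamma_k^2\qquad\text{for every arc } I .
$$
It is then unique up to translation, and it is the nondegenerate global minimum of $W$ on $\Delta$.
\end{Theorem}

\begin{proof}
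By Theorem \ref{hessian} below, every critical point of $W$ on $\Delta$ is a nondegenerate local minimum. If (\ref{A}) holds, a critical point exists by Lemma \ref{boundary}(a).

Suppose that a critical point exists and that no $L_I$ vanishes. By Lemma \ref{boundary}(c) there are finitely many critical points. Let $W_0$ be the least critical value, and consider the complete flow of $-\nabla W/(1+|\nabla W|)$. If $W\geqslant W_0$ along a forward trajectory, then $|\nabla W|\to0$ along a sequence of times. By Lemma \ref{boundary}(c) the trajectory accumulates at a critical point, and so converges to it. Thus $\Delta$ is the disjoint union of the basins of the critical points and of the set of points whose trajectories enter $\{W<W_0\}$. All these sets are open and $\Delta$ is connected, so $\Delta$ is a single basin. The critical point is therefore unique and is the global minimum, and (\ref{A}) holds by Lemma \ref{boundary}(b).

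It remains to exclude a critical point when some $L_I$ vanishes. For the whole set, $L_I=-\frac12\sum\Gamma_k^2<0$. For a proper arc, $\partial L_I/\partial\Gamma_k$ is $0$ for $k\notin I$ and is $\sum_{l\in I}\Gamma_l-\Gamma_k$ for $k\in I$. The latter numbers cannot all vanish, so $L_I$ has nonzero differential on the hyperplane $S=0$. We can therefore perturb the vorticities within this hyperplane so that one $L_I$ is positive and none vanishes. A nondegenerate critical point survives the perturbation, contradicting the previous paragraph.
\end{proof}

\begin{Remark}
For $N=4$ and $S=0$, condition (\ref{A}) says that the signs alternate and that each $\Gamma_k^2$ is less than the sum of the other three squares. So the vorticities $3,-1,3,-5$ have no equilibrium row. The assertion, made after Lemma 1 of \cite{MST}, that alternating signs suffice for existence thus needs a further hypothesis: alternation controls binary collisions but not multiple ones.

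The same proviso applies to \cite[Proposition 3.3]{BM}. An equatorial equilibrium on the M\"obius band lifts to a row with vorticities $\Gamma_1,\dots,\Gamma_n,-\Gamma_1,\dots,-\Gamma_n$ whose gaps satisfy $t_{k+n}=t_k$. Conversely, uniqueness forces this symmetry on any equilibrium row with these vorticities. Hence the equatorial equilibrium exists exactly when the doubled list satisfies (\ref{A}), and it is unique.
\end{Remark}

When $S\ne0$, only the sufficiency of (\ref{A}) for existence survives.

\begin{Theorem}\label{nonzero}
Suppose $\sum_k\Gamma_k\neq0$. Every ordering that satisfies {\rm(\ref{A})} has an equilibrium row. However:
\begin{itemize}
\item[(a)] the ordering $2,-1,2,-1$ violates {\rm(\ref{A})} and has a continuum of equilibrium rows;
\item[(b)] for $\mu=2.41$, the ordering $\mu,-1,1,-1,\mu,-1,1,-1$ satisfies {\rm(\ref{A})} and has at least two equilibrium rows that are not translates of each other.
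\end{itemize}
\end{Theorem}

\begin{proof}
Existence follows from Lemma \ref{boundary}(a). Now place vorticities $p,-1,q,-1$ at $0,\alpha,\pi/2,\pi-\alpha$, where $0<\alpha<\pi/2$. The first and third vortices are at rest by symmetry. The other two are at rest when $p\cot\alpha-q\tan\alpha-\cot2\alpha=0$, that is, when
\begin{equation}\label{sym}
(2p-1)\cot\alpha=(2q-1)\tan\alpha .
\end{equation}
For $p=q=\frac12$ this holds for every $\alpha$. Multiplying the vorticities by $-2$ gives (a), since the arc $2,-1,2$ has $L_I=0$.

For (b) we first check (\ref{A}). Let an arc contain $j$ copies of $\mu$ and $\ell$ unit vortices with sum $\delta$. Then
$$
2L_I=j(j-1)\mu^2+2j\mu\delta+\delta^2-\ell .
$$
If $j=0$, then $|\delta|\leqslant1$ and $\ell\geqslant2$. If $j=1$, then $-2\leqslant\delta\leqslant0$ and $\ell\geqslant1$. In both cases $L_I<0$. If $j=2$, then $-3\leqslant\delta\leqslant-1$ and $\ell\geqslant3$, so $L_I\leqslant\mu^2-2\mu-1<0$. Hence $W$ attains a global minimum.

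Next take $p=\mu$, $q=1$ in (\ref{sym}), so that $\cos^2\alpha=1/(2\mu)$. Two periods of this row form an equilibrium of the given ordering on $\C/2\pi\Z$. On that cylinder the denominators in (\ref{hess}) become $4\sin^2\frac12(x_k-x_l)$. Let $u$ take the values $1,t,0,-t,-1$ at the points $0$, $\pm\alpha$, $\pm\pi/2$, $\pi\pm\alpha$, $\pi$ respectively. Summing over pairs,
$$
Q(u)=-\mu^2-2\mu+\frac{8\mu^2}{2\mu-1}(1-2t\cos\alpha+t^2)+(4\mu-2)t^2 .
$$
The minimum over $t$ is
$$
-\mu\,\frac{8\mu^3-20\mu^2+\mu+2}{8\mu^2-4\mu+1},
$$
and $8\mu^3-20\mu^2+\mu+2=0.228168>0$. So this equilibrium is not a minimum of $W$, and the global minimum is a second one.
\end{proof}

Continua of periodic equilibria were known before \cite{ON07,HV}, and the point of (a) is only that one consists of alternating rows. Example (b) shows that degeneracy at collisions is not the only obstacle to uniqueness.

If we leave the horizontal circle, the necessary condition of \cite{MST} for drift becomes sufficient.

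\begin{Theorem}
Vortices on a cylinder admit a relative equilibrium with nonzero drift if and only if $\sum_k\Gamma_k=0$.
\end{Theorem}

\begin{proof}
Put $F_k=\sum_{l\ne k}\Gamma_l\cot(z_k-z_l)$. A relative equilibrium is a configuration for which all $F_k$ are equal. Necessity follows from $\sum\Gamma_kF_k=0$, as in \cite{MST}.

Conversely, let $S=0$ and let $\Gamma_+$ be the sum of the positive vorticities. By \cite[Theorem 2]{MST}, the positive vortices on their own have an equilibrium row, and so do the negative ones. Translate the positive group by $h\in\C$ and put $q=e^{2ih}$. The $F_k$ are holomorphic in the untranslated positions and in $q$ near $q=0$. At $q=0$ the interaction between the groups is constant, and at the two rows all $F_k$ equal $i\Gamma_+$.

Require the $F_k$ to be equal within each group. These are $N-2$ equations for the $N-2$ positions modulo translation of each group. Their Jacobian at $q=0$ is invertible. Indeed, if a variation $u$ changes the $F_k$ of one group by a common constant, that constant is $0$, because $\sum\Gamma_kF_k$ over the group does not vary. Then $u$ is in the kernel of the Hessian (\ref{hess}) of the group, so it is constant on the group.

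The implicit function theorem gives solutions for small $q\ne0$, with common values $F_+$ and $F_-$ close to $i\Gamma_+\neq0$. Finally $0=\sum\Gamma_kF_k=\Gamma_+(F_+-F_-)$.
\end{proof}

\section{The second variation}

It remains to prove the fact on which Theorem \ref{main} rests.

\begin{Theorem}\label{hessian}
If $\sum_k\Gamma_k=0$ and the row $x_1,\dots,x_N$ satisfies {\rm(\ref{eq})}, then $Q(u)>0$ for every nonconstant $u\in\R^N$.
\end{Theorem}

We first restate this in terms of a self-map of the upper half-plane $\H$. Put $f(z)=v+\sum\Gamma_k\cot(z-x_k)$. By (\ref{eq}), the Laurent series of $f$ at $x_k$ has no constant term, so $f^2$ has no residues. Since $S=0$, we have $f\to v$ as $\Im z\to\pm\infty$. Liouville's theorem gives
\begin{equation}\label{Grow}
f^2=G',\qquad G(z)=v^2z-\sum_k\Gamma_k^2\cot(z-x_k).
\end{equation}
Thus $G$ maps $\H$ to $\H$ and its derivative is a square.

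Limits of such maps lead to a planar analogue, which we treat at the same time. Fix $N$. Call a nonconstant function
$$
G(z)=\kappa z+\gamma-\sum_{k}\omega_k\,\sigma(z-x_k),\qquad \kappa\geqslant0,\quad\omega_k>0,\quad\gamma,x_k\in\R,
$$
with at most $N$ terms in the sum, {\it admissible\/} if $G'=f^2$ with $f$ meromorphic on $\C$, and one of the following holds:
\begin{itemize}
\item {\it periodic case\/}: $\sigma=\cot$ and $f$ is $\pi$-periodic; we put $\T=\R/\pi\Z$ and $X=\tan z$;
\item {\it planar case\/}: $\sigma(z)=1/z$ and $\kappa>0$; we put $\T=\R\cup\{\infty\}$ and $X=z$.
\end{itemize}
In both cases $f$ is a real rational function of $X$, of degree at most $N$, with no zeros on $\T$. The kernels
$$
R(a,b)=\frac{G(a)-G(b)}{(a-b)f(a)f(b)},\qquad m(a,b)=\frac{1-R(a,b)}{(a-b)^2}
$$
are symmetric, and holomorphic near $\R^2$ because $R(a,a)=1$. They do not change when $G$ is followed by an automorphism of $\H$.

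For a kernel $k$ write $k^\sharp(a,b)=\sum_{j\in\Z}k(a,b+j\pi)$ in the periodic case, and $k^\sharp=k$ in the planar case. For a real function $\varphi$ on $\T$ define
\begin{align*}
T(x)&=\int_\T m^\sharp(x,b)\varphi(b)\,db, &
M(\varphi)&=\int_\T T\varphi\,dx,\\
D\varphi(x)&=\pv\!\int_\T\varphi'(a)\sigma(a-x)\,da, &
E(\varphi)&=-\int_\T\varphi\,D\varphi\,dx .
\end{align*}
In the periodic case $T$ and $M$ also make sense for measures. The form
$$
E(\varphi)=\frac12\iint\frac{(\varphi(X)-\varphi(X'))^2}{(X-X')^2}\,dX\,dX'
$$
is the square of the M\"obius-invariant $H^{1/2}$ seminorm.

Define a vector $\n$, listing the components over all $k$, by
$$
\n=\frac1f\Bigl(\sqrt\kappa,\ \frac{\sqrt{\omega_k}}{z-x_k}\Bigr)
\quad\text{or}\quad
\n=\frac1f\bigl(\sqrt\kappa,\ \sqrt{\omega_k}\cot(z-x_k),\ \sqrt{\omega_k}\bigr)
$$
in the planar and periodic cases respectively. It is a unit vector on $\T$ and is rational in $X$, with poles only at the zeros of $f$. In the planar case $R(a,b)=\n(a)\cdot\n(b)$. In the periodic case, the identities $\sum_j(d+j\pi)^{-2}=1/\sin^2d$ and $\sum_j(d+j\pi)^{-3}=\cos d/\sin^3d$ give $m^\sharp=(1-\n(a)\cdot\n(b))/\sin^2(a-b)$. So in both cases
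\begin{equation}\label{sphere}
m^\sharp\,da\,db=\frac{|\n(X)-\n(X')|^2}{2(X-X')^2}\,dX\,dX' ,
\qquad M(\varphi)+E(\varphi)=E(\varphi\n)\geqslant0 .
\end{equation}
Therefore
$$
\epsilon_*=\sup\bigl\{-M(\varphi)/E(\varphi)\ :\ G\text{ admissible},\ \varphi\in H^{1/2}(\T)\text{ nonconstant}\bigr\}\leqslant1 .
$$

The proof uses two lemmas, which are established afterwards. Write $\beta=1/G'$. This function is positive on $\R$ except at the poles of $G$.

\begin{Lemma}\label{attained}
If $\epsilon_*>0$, there are an admissible $G$ and a nonconstant real-analytic $\varphi$ on $\T$ such that $T=\epsilon_*D\varphi$.
\end{Lemma}

\begin{Lemma}\label{flow}
Every admissible $G$ is the initial point of a family $G_s$, $0\leqslant s<s_0$, of admissible functions of the same type, with the following properties. A dot denotes $d/ds$ at $s=0$, with $\varphi$ held fixed.
\begin{itemize}
\item[(a)] If $\varphi$ is real-analytic and $T=\epsilon D\varphi$, then
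$$
-\pi\dot M(\varphi)\geqslant\epsilon\int_\T\beta\,\bigl((1-\epsilon)(D\varphi)^2+\pi^2\varphi'^2\bigr)\,dx .
$$
\item[(b)] If $G$ is given by {\rm(\ref{Grow})}, $\varphi=\sum\Gamma_ku_k\delta_{x_k}$ with $u$ nonconstant, and $T=0$, then $\dot M(\varphi)<0$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{hessian}]
Suppose $\epsilon_*>0$ and take $G,\varphi$ from Lemma \ref{attained}. Then $M(\varphi)=-\epsilon_*E(\varphi)$. Since $\epsilon_*\leqslant1$, Lemma \ref{flow}(a) gives $\dot M(\varphi)<0$, which contradicts the definition of $\epsilon_*$. Hence $M\geqslant0$ for every admissible $G$. In the periodic case this extends to measures, because $m^\sharp$ is continuous.

Now let $G$ be given by (\ref{Grow}), and regard the poles as a periodic sequence $x_k$, $k\in\Z$. We have $R(a,x_k)=\Gamma_k/((a-x_k)f(a))$. Expanding at $a=x_l$ and at $a=x_k$, and using (\ref{eq}),
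$$
m(x_k,x_l)=\frac1{(x_k-x_l)^2}\quad(l\neq k),\qquad
m(x_k,x_k)=-\frac1{\Gamma_k}\sum_{l\in\Z,\ l\ne k}\frac{\Gamma_l}{(x_k-x_l)^2}.
$$
So for $\varphi=\sum\Gamma_ku_k\delta_{x_k}$ we get $Q(u)=M(\varphi)\geqslant0$. If equality holds, then $T=0$, since $M$ is semidefinite. If moreover $u$ is nonconstant, Lemma \ref{flow}(b) makes $M(\varphi)$ negative for some $G_s$, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flow}]
{\it The flow.} The vector field $i\beta$ is holomorphic near $\T$. For small $s$, the set $\Omega_s=\{z\in\H:\Im G(z)>s\}$ is the region above the analytic curve obtained by flowing $\R$ along this field for time $s$. Let $\psi_s:\H\to\Omega_s$ be a conformal map that commutes with $z\mapsto z+\pi$ in the periodic case, and fixes $\infty$ in the planar case. Put
$$
G_s=G\circ\psi_s-is .
$$
This maps $\H$ to $\H$ and extends by reflection to a real meromorphic function with as many poles on $\T$ as $G$. Its derivative is the square of $f(\psi_s)\sqrt{\psi_s'}$. In the periodic case this square root is periodic and $G_s(z+\pi)=G_s(z)+\kappa\pi$. So $G_s$ is admissible.

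We use Hadamard's variational formula \cite[chap.~V]{Nehari}: under an analytic deformation of the boundary circle, the suitably normalized Riemann map varies smoothly up to the boundary, and its derivative is a holomorphic vector field whose normal component is the normal velocity of the boundary. Here it gives $\dot\psi=\xi$, where
$$
\xi(a)=\frac1\pi\int_\R\frac{\beta(x)\,dx}{x-a}.
$$
Integrals over $\R$ are principal values at infinity. Thus $\dot G=\xi G'-i$ above the real axis and $\dot G=\xi G'+i$ below it. The parameters of $G_s$ are differentiable at $s=0$, so $M(\varphi)$ may be differentiated under the integral sign.

{\it Variation of the kernel.} Take $a,b$ near the real axis with $\Im a>0>\Im b$. Write $d=a-b$, $A=G(a)$, $B=G(b)$, $R=R(a,b)$, and
\begin{gather*}
P_1=\frac{-2\pi iR}{d^2(A-B)},\qquad
P_2=\int_\R\frac{\beta(x)\,dx}{(a-x)^2(b-x)^2},\\
P_3=\int_\R\frac{\beta(x)R(a,x)R(x,b)\,dx}{(a-x)^2(b-x)^2},\qquad
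\Theta(a,b)=P_1-\tfrac32RP_2+P_3 .
\end{gather*}
We have
$$
\frac{\xi(a)-\xi(b)}{d}-\frac{\xi'(a)+\xi'(b)}2=-\frac{d^2P_2}{2\pi}.
$$
Logarithmic differentiation of $R$ therefore yields
$$
\dot R=\xi(a)\partial_aR+\xi(b)\partial_bR+\frac{d^2}{\pi}\bigl(P_1-\tfrac12RP_2\bigr),
$$
and the same identity yields
$$
\partial_a(\xi(a)m)+\partial_b(\xi(b)m)=-\frac{\xi(a)\partial_aR+\xi(b)\partial_bR}{d^2}+\frac{(1-R)P_2}{\pi}.
$$
Since $\dot m=-\dot R/d^2$, these combine to give
$$
-\pi\dot m=\Theta+P_2-P_3-\pi\partial_a(\xi(a)m)-\pi\partial_b(\xi(b)m).
$$
Substituting $R(a,x)=1-(a-x)^2m(a,x)$, and likewise for $R(x,b)$, in $P_2-P_3$, we obtain
\begin{multline}\label{variation}
-\pi\dot m(a,b)=\Theta(a,b)+\int_\R\beta(x)\Bigl[\partial_a\frac{m(a,b)-m(x,b)}{a-x}\\
+\partial_b\frac{m(a,b)-m(a,x)}{b-x}-m(a,x)m(x,b)\Bigr]dx .
\end{multline}
Every term other than $\Theta$ is regular for real $a,b$. Each is $O((1+|a-b|)^{-2})$ in the periodic case, and $O((1+a^2)^{-1}(1+b^2)^{-1})$ in the planar case. Hence the same holds for $\Theta$.

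Let $\Theta(\varphi)$ be the quadratic form with kernel $\Theta^\sharp$. Periodizing (\ref{variation}) where appropriate and pairing with $\varphi$ gives
\begin{multline}\label{paired}
-\pi\dot M(\varphi)=\Theta(\varphi)\\
+\int_\T\beta(x)\Bigl[2\int_\T\varphi(a)\,\partial_a\bigl\{(T(a)-T(x))\sigma(a-x)\bigr\}da-T(x)^2\Bigr]dx .
\end{multline}

{\it Positivity of $\Theta$.} For $c\in\R$ let $Z_c=\{x\in\R:G(x)=c\}$. The function $-1/(G-c)$ maps $\H$ to $\H$. It has simple poles at the points $x\in Z_c$, with residues $-\beta(x)$, and no linear term at infinity. Put
$$
y_x=\frac{\beta(x)}{(a-x)(b-x)},\qquad F=\frac{f(a)f(b)}{(A-c)(B-c)},\qquad p_j=\sum_{x\in Z_c}y_x^j .
$$
The partial fraction expansion of $-1/(G-c)$ gives
$$
p_1=\frac{A-B}{d(A-c)(B-c)}=RF ,
$$
and the definition of $R$ gives $y_x=F\,R(a,x)R(x,b)$. Now integrate in $c$ over $\R$. A residue computation for the first integral below, and the substitution $c=G(x)$ for the other two, show that
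$$
\int\frac{p_1^3}{F}\,dc=R\int p_1^2\,dc=2P_1,\qquad
\int\frac{p_1p_2}{F}\,dc=RP_2,\qquad
\int\frac{p_3}{F}\,dc=P_3 .
$$
By Newton's identity, $p_1^3-3p_1p_2+2p_3$ is $6$ times the third elementary symmetric function of the $y_x$. Therefore
\begin{equation}\label{triples}
\Theta(a,b)=3\int_\R\ \sum_{\tau\subset Z_c,\ |\tau|=3}\theta_\tau(a)\theta_\tau(b)\,dc,\qquad
\theta_\tau(a)=\frac{G(a)-c}{f(a)}\prod_{x\in\tau}\frac{\sqrt{\beta(x)}}{a-x}.
\end{equation}
Each $\theta_\tau$ is real and regular on $\R$, and is $O(a^{-2})$ at infinity. The convergence in (\ref{triples}) is absolute, by positivity for $b=\overline a$ and the Cauchy--Schwarz inequality.

Let $\nu$ be a compactly supported real measure on $\R$. Evaluate (\ref{triples}) at $(a+i\delta,b-i\delta)$, integrate against $\nu\otimes\nu$ and let $\delta\downarrow0$. Fatou's lemma gives
\begin{equation}\label{fatou}
\iint\Theta\,d\nu\,d\nu\geqslant3\int_\R\sum_\tau\Bigl(\int\theta_\tau\,d\nu\Bigr)^2dc .
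\end{equation}
Take for $\nu$ the restriction of $\varphi$, lifted to $\R$, to $[-J\pi,J\pi)$. Divide by $2J$ in the periodic case, and let $J\to\infty$. This shows that $\Theta(\varphi)\geqslant0$.

{\it Proof of\/} (a). The function $D\varphi+i\pi\varphi'$ is the boundary value of $\int_\T\varphi'(a)\sigma(a-z)\,da$, which is holomorphic in $\H$ and vanishes at infinity. Its square has the same properties, whence
$$
\pv\!\int_\T\varphi'(a)D\varphi(a)\,\sigma(a-x)\,da=\tfrac12\bigl((D\varphi)^2-\pi^2\varphi'^2\bigr)(x).
$$
Integrate by parts in the bracket of (\ref{paired}) and put $T=\epsilon D\varphi$. The bracket becomes
$$
-\epsilon\bigl((D\varphi)^2-\pi^2\varphi'^2\bigr)+2\epsilon(D\varphi)^2-\epsilon^2(D\varphi)^2
=\epsilon\bigl((1-\epsilon)(D\varphi)^2+\pi^2\varphi'^2\bigr).
$$
Together with $\Theta(\varphi)\geqslant0$ this is (a).

{\it Proof of\/} (b). Here (\ref{paired}) reads $-\pi\dot M(\varphi)=\Theta(\varphi)$. As $G/f=-\Gamma_k$ at $x_k$,
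$$
\int_\R\theta_\tau\,d\varphi=-\prod_{x\in\tau}\sqrt{\beta(x)}\ \sum_{k\in\Z}\frac{\Gamma_k^2u_k}{\prod_{x\in\tau}(x_k-x)} .
$$
The sequence $u_k$ is periodic and nonconstant, so it is not an affine function of $x_k$. Choose three poles at which its second divided difference $u^{[2]}$ is nonzero. For large $c$, the set $Z_c$ has a point $x_k-\Gamma_k^2/c+O(c^{-2})$ near each of them. For this triple $\tau$, the last sum equals $c\,u^{[2]}+O(1)$, which is nonzero.

Let $U$ be the family of these triples as $c$ ranges over a short interval of large values. In (\ref{fatou}) retain only $U$ and its translates by $\pi\Z$, which are disjoint. Dividing by $2J$ and letting $J\to\infty$, we find
$$
\Theta(\varphi)\geqslant3\int_U\Bigl(\int_\R\theta_\tau\,d\varphi\Bigr)^2dc>0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{attained}]
By a M\"obius map of $X$ we identify $\T$ with the unit circle. Then (\ref{sphere}) becomes the kernel
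$$
k(w,w')=\frac{|\n(w)-\n(w')|^2}{2|w-w'|^2}\leqslant\frac2{|w-w'|^2}.
$$
Below, $C$ denotes constants that depend only on $N$.

{\it A bound on the kernel.} Let $b_j$ be the Blaschke factors of the poles of $\n$ in the disc, repeated with multiplicity, and let $\Pi$ be their product. There are at most $N/2$ of them. The function $\Pi\n$ is rational, has norm $1$ on the circle, and its poles are among those of $\Pi^2$. Subtract its value at the zero of one factor of $\Pi^2$, divide by that factor, and repeat. Each step at most doubles the supremum norm. This writes $\Pi\n$ as a combination of partial products of $\Pi^2$ with coefficients bounded by $C$. Hence
$$
|\n(w)-\n(w')|\leqslant C\sum_j|b_j(w)-b_j(w')|
$$
on the circle, and so
\begin{equation}\label{poisson}
k(w,w')\leqslant C\sum_j|b_j'(w)|\,|b_j'(w')| .
\end{equation}
Here $|b_j'|$ is the Poisson kernel of the $j$th pole. In particular $\iint k\leqslant C$.

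{\it Recentring.} Take $G_i,\varphi_i$ with $E(\varphi_i)=1$ and $M_i(\varphi_i)\to-\epsilon_*$. With $\rho_i(w)=\int k_i(w,w')\,|dw'|$ we have
$$
M_i(\varphi_i)=\int\rho_i\varphi_i^2-\frac12\iint k_i\,(\varphi_i(w)-\varphi_i(w'))^2 .
$$
The last term is at most $2E(\varphi_i)=2$ in absolute value. So for large $i$ we have $\int\rho_i\varphi_i^2\leqslant2$, while the double integral is at least $\epsilon_*$. By (\ref{poisson}), $\n_i$ has a pole $\zeta_i$ such that the variance of $\varphi_i$, for the harmonic measure at $\zeta_i$, is bounded away from $0$.

We choose a coordinate $Y$ that puts this pole at $Y=\sqrt{-1}$. In the planar case let $Y$ be a real affine function of $z$, and set $y=0$. In the periodic case translate $z$ so that the pole is at $X=y\sqrt{-1}$ with $0<y\leqslant1$, and let $Y=X/y$. From now on the unit circle is the Cayley image of the real $Y$-line, so that $\zeta_i$ is the centre of the disc.

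After a real affine change of its values, $G_i$ equals $\alpha Y+g(Y)$ in the planar case and $(\alpha/y)z+g(Y)$ in the periodic case, where
$$
g(Y)=\sum_{k=1}^N\lambda_k\frac{1+q_kY}{q_k-Y},\qquad
\alpha,\lambda_k\geqslant0,\quad \alpha+\sum\lambda_k=1,\quad q_k\in\R\cup\{\infty\}.
$$
In both cases
\begin{equation}\label{family}
\n(Y)\cdot\n(Y')=\frac{1}{h(Y)h(Y')}\Bigl(\alpha+(1+y^2YY')\frac{g(Y)-g(Y')}{Y-Y'}\Bigr),
\end{equation}
where $h$ is a rational function with $h^2=\alpha+(1+y^2Y^2)g'(Y)$.

{\it The limit map.} Pass to a subsequence along which $y,\alpha,\lambda_k,q_k$ converge. Let $\mathcal F$ be the finite set consisting of $\infty$ and the limits of the $q_k$. Off $\mathcal F$, the functions $g$ and $h^2$ converge locally uniformly on the sphere, and the limit of $h^2$ is positive at real points. By Hurwitz's theorem its zeros have even order, and its finite poles are double. So it is again the square of a rational function. Along a further subsequence $h$ converges too.

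If the limit of $y$ is positive, the limiting data define a periodic admissible $G$. If it is $0$, they define a rational map $\alpha Y+g$ of degree at most $N+1$ whose derivative is a square. This map becomes planar admissible when followed by a suitable automorphism of $\H$. In either case, by (\ref{family}), the $k_i$ converge to the kernel $k$ of an admissible $G$, locally uniformly when $w,w'\notin\mathcal F$. For each compact subset $K$ of the circle disjoint from $\mathcal F$, the $k_i$ are uniformly bounded on the set $\{w\in K\}$.

{\it The limit function.} Write $\varphi_i=t_i+\chi_i$, where $t_i$ is constant and $\chi_i$ has mean zero. Along a subsequence $\chi_i\to\chi$, weakly in $H^{1/2}$ and strongly in $L^2$. The bound on the variance gives $\chi\ne0$.

Let $\eta$ be smooth and supported in a set $K$ as above. Such functions are dense in $H^{1/2}$, since points have zero capacity. The forms $M_i+\epsilon_*E$ are semidefinite, tend to $0$ on $\varphi_i$, and are bounded on $\eta$. By the Cauchy--Schwarz inequality,
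\begin{equation}\label{EL}
M_i(\varphi_i,\eta)+\epsilon_*E(\varphi_i,\eta)\to0 .
\end{equation}
Also $M_i(\chi_i,\eta)\to M(\chi,\eta)$ and $M_i(1,\eta)\to M(1,\eta)$, by bounded convergence.

The bound $\int\rho_i\varphi_i^2\leqslant2$ shows that $t_i^2\int_K\rho_i$ is bounded. If $|t_i|\to\infty$ along a subsequence, then $t_i\int_K\rho_i\to0$ for every $K$, and $k=0$. Then (\ref{EL}) gives $E(\chi,\eta)=0$ for all $\eta$, contradicting $\chi\neq0$. So we may assume $t_i\to t$.

The nonconstant function $\varphi=t+\chi$ satisfies $M(\varphi,\eta)+\epsilon_*E(\varphi,\eta)=0$ for a dense set of $\eta$, hence for all $\eta\in H^{1/2}$. This says that $T=\epsilon_*D\varphi$. Since $k$ is real-analytic, so is $D\varphi$, and therefore so is $\varphi$.
\end{proof}

\begin{Remark}
Theorem \ref{hessian} also decides linear stability. Put $\Gamma=\operatorname{diag}(\Gamma_k)$ and regard $Q$ as a symmetric matrix. The linearized equations at a row are $2\pi\,\delta\dot x=\Gamma^{-1}Q\,\delta y$ and $2\pi\,\delta\dot y=\Gamma^{-1}Q\,\delta x$. The nonzero eigenvalues of $\Gamma^{-1}Q$ are those of the symmetric matrix $Q^{1/2}\Gamma^{-1}Q^{1/2}$, which has rank $N-2$ when $S=0$. So every row of Theorem \ref{main} has exactly $N-2$ pairs of nonzero real eigenvalues, and it is unstable for $N\geqslant4$.
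\end{Remark}

\begin{thebibliography}{99}

\bibitem{AS} H. Aref and M. A. Stremler, On the motion of three point vortices in a periodic strip, {\it J. Fluid Mech.} {\bf 314} (1996), 1--25.

\bibitem{BM} N. Balabanova and J. Montaldi, A Hamiltonian approach for point vortices on non-orientable surfaces, arXiv:2202.06160.

\bibitem{Clark} D. N. Clark, One dimensional perturbations of restricted shifts, {\it J. Analyse Math.} {\bf 25} (1972), 169--191.

\bibitem{HV} A. D. Hemery and A. P. Veselov, Periodic vortex streets and complex monodromy, {\it SIGMA} {\bf 10} (2014), 114.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1, {\it Rev. Mat. Iberoamericana} {\bf 1} (1985), 145--201.

\bibitem{MST} J. Montaldi, A. Souli\`ere and T. Tokieda, Vortex dynamics on a cylinder, {\it SIAM J. Appl. Dyn. Syst.} {\bf 2} (2003), 417--430. Numbering as in arXiv:math/0210028.

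\bibitem{Nehari} Z. Nehari, {\it Conformal Mapping}, McGraw-Hill, 1952.

\bibitem{ON87} K. A. O'Neil, Stationary configurations of point vortices, {\it Trans. Amer. Math. Soc.} {\bf 302} (1987), 383--425.

\bibitem{ON06} K. A. O'Neil, Minimal polynomial systems for point vortex equilibria, {\it Physica D} {\bf 219} (2006), 69--79.

\bibitem{ON07} K. A. O'Neil, Continuous parametric families of stationary and translating periodic point vortex configurations, {\it J. Fluid Mech.} {\bf 591} (2007), 393--411.

\bibitem{Stremler} M. A. Stremler, Relative equilibria of singly periodic point vortex arrays, {\it Phys. Fluids} {\bf 15} (2003), 3767--3775.

\end{thebibliography}

\end{document}
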